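\documentclass[11pt,leqno]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{dsfont}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathds{1}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\begin{document}
\small

\title{\bf Online vector balancing with optimal dependence on the row norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\footnotesize
Suppose that $v_1,\ldots,v_T\in B_2^m$ are chosen by an oblivious adversary and that $\sum_t v_t(i)^2\ls R$ for every coordinate $i$.
We construct a randomized online signing which satisfies, with high probability,
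$$ \max_{k\ls T}\norm{\sum_{t=1}^k\varepsilon_tv_t}_\infty\ls C\left(1+\sqrt{R\ln\Bigl(1+\frac{\ln T}{R}\Bigr)}\right), $$
and we show that this is optimal for every $R\gr1/\ln\ln T$.
In particular, the online Koml\'os problem for orthogonal matrices has order $\sqrt{\ln\ln T}$, exponentially smaller than the general bound $\sqrt{\ln T}$.
For matrices with at most $d\ls\ln T$ nonzero entries in each row and column, the online Beck--Fiala problem has order $\min\{d,\sqrt{d\ln\ln T}\}$.
The algorithm need not know $R$, and entries below $(\sqrt{\ln T}\ln\ln T)^{-1}$ may be left out of the row sums.
The result therefore contains both the upper bound of Kulkarni, Reis and Rothvoss and Hmadi's constant bound for vectors with small coordinates.
The proof uses a Metropolis walk with curved steps, which replaces pointwise curvature conditions by a bound on the Fisher information.
We also give an application to online rounding.
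\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In online vector balancing, the columns $v_1,\ldots,v_T$ of an $m\times T$ matrix arrive one at a time, and each must receive a sign $\varepsilon_t\in\{-1,1\}$ before the next one is shown.
Throughout this paper the adversary is oblivious: the matrix does not depend on the random choices of the algorithm.
We write
$$ S_k=\sum_{t=1}^k\varepsilon_tv_t $$
and seek to minimize the prefix discrepancy $\max_{k\ls T}\norm{S_k}_\infty$ under the Koml\'os normalization $\norm{v_t}_2\ls1$.

Offline, the terminal sum $S_T$ can be bounded by an absolute constant.
This is the recent solution of the Koml\'os conjecture by Guo, Fang and Lu~\cite{GFL}; see also~\cite{KL}.
Kintali showed that the same is not possible for all prefixes at once; see~\cite{Hollom}.
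Online, after the work of Alweiss, Liu and Sawhney~\cite{ALS} and of Liu, Sah and Sawhney~\cite{LSS}, Kulkarni, Reis and Rothvoss~\cite{KRR} proved that the worst-case order is $\sqrt{\ln T}$.
Aden-Ali~\cite{AdenAli} attained this order in linear time.

The next question is for which matrices an online algorithm can do better.
Altschuler and Tikhomirov~\cite{AT} obtained a constant bound for normalized Beck--Fiala matrices of slightly superlogarithmic sparsity.
Hmadi~\cite{Hmadi} sharpened their range and removed the assumption on the supports: a constant bound holds as soon as $\norm{v_t}_\infty^{-2}\gr C\ln T(\ln\ln T)^2$ for all $t$.
Both results require every entry to be small.
Larger entries are better understood for random inputs.
For example, for $T\asymp m$ independent uniformly random $d$-sparse binary vectors, with $2\ls d\ls m/2$, the order is $\max\{\sqrt d,\ln\ln m\}$~\cite{ATiid}.

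We allow entries of any size in a worst-case matrix, and measure the difficulty of a coordinate by the Euclidean norm of its row.
The lower bound of~\cite{KRR} is two-dimensional, so its rows are very long.
Many natural matrices have rows as short as their columns, for instance orthogonal matrices and incidence matrices of $d$-regular $d$-uniform hypergraphs.
For the class of all matrices whose rows and columns have norm at most one, we know of no previous online bound better than $O(\sqrt{\ln T})$, which independent random signs already give.

For $L\gr1$ and $r>0$ put
$$ \omega_L(r):=\sqrt{r\ln(1+L/r)},\qquad\omega_L(0):=0. $$
We consider the squared norm of row $i$ up to time $k$, and the part of it which comes from entries that are not small:
$$ R_k(i):=\sum_{t=1}^kv_t(i)^2,\qquad R_k^*(i):=\sum_{t=1}^kv_t(i)^2\,\1_{\{v_t(i)^2\,L\ln^2(eL)>1\}}\ls R_k(i). $$
The main theorem bounds every coordinate in terms of its own row.

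\begin{theorem}\label{thm:main}
There is an absolute constant $C>0$ such that the following holds.
Let $T\gr1$, $0<\varepsilon<1$ and $L=\ln(3T/\varepsilon)$.
There is a randomized online algorithm, depending only on $L$, such that for every $m$ and every fixed sequence $v_1,\ldots,v_T\in B_2^m$, with probability at least $1-\varepsilon$,
\begin{equation}\label{eq:main}
|S_k(i)|\ls C\bigl(1+\omega_L(R_k^*(i))\bigr)\qquad\hbox{for all }k\ls T\hbox{ and }i\ls m.
\end{equation}
\end{theorem}

Since $\omega_L\ls\sqrt L$, Theorem~\ref{thm:main} contains the $O(\sqrt{\ln T})$ bound of~\cite{KRR}.
If $\norm{v_t}_\infty^{-2}\gr L\ln^2(eL)$ for all $t$, then $R_k^*(i)=0$, and we recover constant discrepancy in the range of~\cite{Hmadi}.
Rows of bounded norm receive discrepancy $O(\sqrt{\ln\ln T})$, whatever the size of their entries.

These bounds are sharp.
Define the \emph{online discrepancy} of a class of sequences as the infimum of all $\Delta$ for which some randomized online algorithm has, on each sequence of the class, prefix discrepancy at most $\Delta$ with probability at least $1/2$.
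In (i) and (iii) below the number of rows is unrestricted.

\begin{theorem}\label{thm:sharp}
For all sufficiently large $T$ the following statements hold, with absolute implied constants.
\begin{enumerate}
\item[{\rm(i)}] Let $R\gr1/\ln\ln T$. The class of sequences $v_1,\ldots,v_T\in B_2^m$ with $\max_iR_T(i)\ls R$ has online discrepancy of order $\sqrt{R\ln(1+(\ln T)/R)}$.
\item[{\rm(ii)}] The class of orthonormal bases of $\R^T$ has online discrepancy of order $\sqrt{\ln\ln T}$.
\item[{\rm(iii)}] Let $1\ls d\ls\ln T$ be an integer. The class of $m\times T$ matrices with entries in $[-1,1]$ and at most $d$ nonzero entries in each row and column has online discrepancy of order $\min\{d,\sqrt{d\ln\ln T}\}$.
\end{enumerate}
\end{theorem}

Thus a bound $R$ on the squared row norms guarantees constant online discrepancy exactly when $R=O(1/\ln\ln T)$.
Part (iii) treats the online Beck--Fiala problem with sparse rows throughout the sublogarithmic range, to which the $O(\sqrt d)$ bounds of~\cite{AT,Hmadi} do not extend.

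The iterated logarithm comes from a doubly exponential tail estimate, which does not involve the horizon.
For $\beta>0$ and $y\gr0$ put
$$ \Lambda_\beta(y):=\frac{\cosh(\beta y)-1}{\beta^2},\qquad\Lambda_0(y):=\frac{y^2}2. $$

\begin{theorem}\label{thm:tail}
For any $\beta_1,\ldots,\beta_m\gr0$ there is a randomized online algorithm such that, for every fixed sequence $v_1,v_2,\ldots\in B_2^m$, all $k$ and $i$, and all $y\gr0$,
$$ \Pp\bigl\{|S_k(i)|>600(\pi+y)+\beta_iR_k(i)\bigr\}\ls6\exp\bigl[-\Lambda_{\beta_i}(y)\bigr]. $$
\end{theorem}

We follow the scheme of~\cite{AT,Hmadi}, which combines the Metropolis walk of Smirnov and Vershynin~\cite{SV} with the three-way coupling of~\cite{AdenAli}.
A hidden state with density proportional to $e^{-U}$ moves by $\pm v_t$, and a sign can be extracted whenever such a move is sufficiently likely to be accepted.
The scheme fails at states where both $x+v_t$ and $x-v_t$ have much larger potential than $x$.
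In~\cite{AT,Hmadi} these states are rare because the entries are small.
If the entries are large and the law is tightly confined, they occur too often for a union bound.

We remove such states by changing the step.
After the translation we run, for a bounded time, a flow which restores the density as nearly as possible.
The vector field solves Stein's equation~\cite{Stein} for the curvature of $U$.
As a result, the flow is strongest exactly where the curvature is large, and only the average curvature, that is, the Fisher information, has to be bounded.
The flow displaces coordinate $i$ by $O(\beta_iv_t(i)^2)$, and these errors sum to the term $\beta_iR_k(i)$.
The role of Fisher information in balancing was identified in~\cite{SV}, where a fraction of the steps may be discarded.
Metropolis rules with deterministic proposals and Jacobian factors, and proposals projected back to a level set, are familiar in Monte Carlo methods~\cite{Green,ZHG}.

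Iterated logarithms also appear in online rounding for load balancing~\cite{LLMV,LiXian}, where each option affects one machine and the guarantees are multiplicative.
Theorem~\ref{thm:rounding} gives an additive guarantee for options which are arbitrary vectors of $B_2^m$.

As in~\cite{Hmadi}, our algorithms use exact real operations.
They sample one-dimensional laws, evaluate one-dimensional flows and solve monotone equations in one variable; we do not analyze a finite-precision implementation.
We also leave open the correct order in Theorem~\ref{thm:sharp}(i) for $R=o(1/\ln\ln T)$, where our upper bound is a constant.

Section~\ref{sec:prelim} sets up the Metropolis walk along a general bijection.
Section~\ref{sec:law} introduces the invariant law, and Section~\ref{sec:step} constructs the curved step.
Theorems~\ref{thm:main} and~\ref{thm:tail} are proved in Section~\ref{sec:upper}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:lower}.
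Section~\ref{sec:rounding} treats online rounding.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation and auxiliary results}\label{sec:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The Euclidean unit ball of $\R^m$ is $B_2^m$, and the $i$th coordinate of $x$ is written $x_i$ or $x(i)$.
The symbols $C$ and $c$ stand for positive absolute constants, not necessarily the same at each occurrence.
The function $\omega_L$ is nondecreasing and satisfies $\omega_L(4r)\ls2\omega_L(r)$.

Let $\mu$ be a probability measure on $\R^n$.
A Borel bijection $F:\R^n\to\R^n$ is \emph{admissible} if there is a Borel function $J:\R^n\to(0,\infty)$ such that
\begin{equation}\label{eq:admissible}
\int h(F(x))J(x)\,d\mu(x)=\int h\,d\mu
\end{equation}
for every Borel function $h\gr0$.
We fix one such $J$ and put
$$ p^+(x):=\frac13\min\{1,J(x)\},\qquad p^-(x):=\frac13\min\left\{1,\frac1{J(F^{-1}(x))}\right\}. $$
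The \emph{$F$-step} moves from $x$ to $F(x)$ with probability $p^+(x)$, to $F^{-1}(x)$ with probability $p^-(x)$, and otherwise stays at $x$.
Extending the terminology of~\cite{AT}, where $F$ is a translation, we call $x$ \emph{$F$-balanced} if $p^+(x)+p^-(x)\gr1/3$.

\begin{lemma}\label{lem:stationary}
If $F$ is admissible, then the $F$-step preserves $\mu$.
\end{lemma}

\begin{proof}
We have $p^+(x)=p^-(F(x))J(x)$.
Hence \eqref{eq:admissible} gives $\int(h\circ F)p^+\,d\mu=\int hp^-\,d\mu$ for bounded Borel $h\gr0$.
Replacing $h$ by $h\circ F^{-1}$ gives $\int(h\circ F^{-1})p^-\,d\mu=\int hp^+\,d\mu$.
Adding $\int h(1-p^+-p^-)\,d\mu$ to the sum of these identities proves the lemma.
\end{proof}

The following coupling is \cite[Lemma~6]{AdenAli}.

\begin{lemma}\label{lem:coupling}
Suppose that $a_j,b_j\in[0,1/3]$ and $a_j+b_j\gr1/3$ for $j=1,2,3$.
Then there are random variables $\xi_1,\xi_2,\xi_3\in\{-1,0,1\}$ with $\Pp\{\xi_j=1\}=a_j$ and $\Pp\{\xi_j=-1\}=b_j$ whose sum belongs to $\{-1,1\}$ almost surely.
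\end{lemma}

We use it as in \cite[Section~2]{AT} and \cite[Section~2]{Hmadi}, keeping track of the deviation of each step from a translation.

\begin{proposition}\label{prop:triplet}
Let $u_1,u_2,\ldots\in\R^n$ be fixed.
For each $t$, let $F_t$ be an admissible map, determined by $u_t$, such that
$$ |F_t(x)_i-x_i-u_t(i)|\ls e_t(i)\qquad(x\in\R^n,\ i\ls n). $$
There are a randomized online signing and random vectors $X_{t,j}$, $t\gr0$, $1\ls j\ls3$, each with law $\mu$, such that the following holds for every $k$.
On the event that $X_{t-1,j}$ is $F_t$-balanced for all $t\ls k$ and all $j$,
$$ \left|\sum_{t=1}^k\varepsilon_tu_t(i)\right|\ls\sum_{j=1}^3\bigl(|X_{k,j}(i)|+|X_{0,j}(i)|\bigr)+3\sum_{t=1}^ke_t(i)\qquad(i\ls n). $$
\end{proposition}

\begin{proof}
Sample $X_{0,1},X_{0,2},X_{0,3}$ independently from $\mu$.
At time $t$ put $X_{t,j}=F_t^{\xi_{t,j}}(X_{t-1,j})$, where, conditionally on the past, $\xi_{t,j}$ equals $\pm1$ with probabilities $p^\pm(X_{t-1,j})$ and equals $0$ otherwise.
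If all three states are $F_t$-balanced, couple the $\xi_{t,j}$ by Lemma~\ref{lem:coupling} and let $\varepsilon_t$ be their sum.
Otherwise take them independent and put $\varepsilon_t=1$.
In both cases each walk makes an $F_t$-step, so $X_{t,j}$ has law $\mu$ by Lemma~\ref{lem:stationary}.

Applying the hypothesis at $F_t^{-1}(x)$ gives $|F_t^{-1}(x)_i-x_i+u_t(i)|\ls e_t(i)$.
Thus we always have $|X_{t,j}(i)-X_{t-1,j}(i)-\xi_{t,j}u_t(i)|\ls e_t(i)$.
It remains to sum over $j$ and $t\ls k$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The invariant law}\label{sec:law}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For $\beta\gr0$ define
$$ \Theta_\beta(z):=\begin{cases}1+z^2/4,&|z|\ls2\beta,\\1+\beta|z|-\beta^2,&|z|\gr2\beta.\end{cases} $$
This is an even $C^1$ function, nondecreasing on $[0,\infty)$, and
\begin{equation}\label{eq:Theta}
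|\Theta_\beta'(z)|\ls\beta,\qquad1\ls\Theta_\beta(z)\ls\min\{1+z^2/4,\ 1+\beta|z|\}.
\end{equation}
Let $\varphi=\varphi_\beta$ solve
$$ \varphi''=\Theta_\beta(\varphi'),\qquad\varphi(0)=\varphi'(0)=0. $$
Since $\Theta_\beta$ is Lipschitz, the solution exists on all of $\R$.
It is even, of class $C^3$, and satisfies $\varphi(x)\gr x^2/2$.
We write $\psi=\psi_\beta:=\varphi_\beta''$, and denote by $\nu_\beta$ the probability measure with density $Z^{-1}e^{-\varphi}$.
For $\beta=0$ it is the standard Gaussian law.
For $\beta>0$ its density is proportional to $\cos^4(x/2)$ near the origin, similarly to the density in~\cite{SV}, and its tails are doubly exponential.

\begin{lemma}\label{lem:law}
Let $Y$ have law $\nu_\beta$ and put $I_\beta:=\E\psi(Y)$.
Then $1\ls I_\beta\ls4/3$, and
\begin{align}
\psi(x)&\ls e^{\beta|x-x'|}\psi(x')&&(x,x'\in\R),\label{eq:loglip}\\
\Pp\{|Y|>\pi+y\}&\ls e^{-\Lambda_\beta(y)}&&(y\gr0).\label{eq:lawtail}
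\end{align}
\end{lemma}

\begin{proof}
We have $(\ln\psi)'=\Theta_\beta'(\varphi')$, so \eqref{eq:Theta} gives \eqref{eq:loglip}.
In particular, $\psi$ and $\varphi'$ grow at most exponentially, which justifies the integrations by parts in this section.
One such integration gives $I_\beta=\E\varphi'(Y)^2$.
By \eqref{eq:Theta}, $1\ls I_\beta\ls1+I_\beta/4$, which is the first assertion.

By convexity, $\varphi(x+z)\gr\varphi(x)+\varphi(z)$ for $x,z\gr0$.
Integrating in $z$ gives $\Pp\{|Y|>x\}\ls e^{-\varphi(x)}$.
This proves \eqref{eq:lawtail} for $\beta=0$.
For $\beta>0$ we have $\varphi'(x)=2\tan(x/2)$ on $[0,x_0]$, where $x_0=2\arctan\beta<\pi$, and $(\ln\psi)'=\beta$ on $[x_0,\infty)$.
Hence $\psi(x_0+y)\gr e^{\beta y}\gr\cosh(\beta y)$ for $y\gr0$.
Two integrations give $\varphi(\pi+y)\gr\varphi(x_0+y)\gr\Lambda_\beta(y)$.
\end{proof}

The next lemma provides the vector field which will correct the steps.

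\begin{lemma}\label{lem:stein}
There is a $C^2$ function $g=g_\beta:\R\to\R$ such that
$$ \varphi'g-g'=\psi-I_\beta,\qquad|g|\ls\beta. $$
\end{lemma}

\begin{proof}
Put
$$ g(x):=e^{\varphi(x)}\int_x^\infty(\psi(z)-I_\beta)e^{-\varphi(z)}\,dz. $$
Differentiation gives the equation.
The integrand is even and has integral zero, so $g$ is odd.
On $[0,\infty)$ the function $\psi-I_\beta$ is nondecreasing, and its integral against $e^{-\varphi}$ vanishes.
Hence $g\gr0$ there.
Moreover, $\psi-I_\beta\ls\beta\varphi'$ on $[0,\infty)$, by \eqref{eq:Theta} and $I_\beta\gr1$.
Thus $g(x)\ls\beta e^{\varphi(x)}\int_x^\infty\varphi'e^{-\varphi}=\beta$ for $x\gr0$.
\end{proof}

Small entries need no correction, because their total curvature is concentrated.
This is the mechanism of \cite[Section~3]{Hmadi}, and we verify it for the present law.

\begin{lemma}\label{lem:concentration}
Let $\beta\gr1$ and $d\gr1$, let $Y_1,\ldots,Y_m$ be independent with law $\nu_\beta$, and let $0\ls a_i\ls1/d$ satisfy $\sum_ia_i\ls1$.
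Then
$$ \Pp\left\{\sum_{i=1}^ma_i\psi(Y_i)>1000\right\}\ls\exp\left(-\frac{100d}{\beta^2}\right). $$
\end{lemma}

\begin{proof}
For $x\gr0$, integration of $\psi\ls1+\beta\varphi'$ gives $\varphi'(x)\ls x+\beta\varphi(x)$.
Since $\beta x\ls\frac12+\beta^2\varphi(x)$, it follows that $\psi\ls\frac32+2\beta^2\varphi$ on $\R$.
Next, put $Q:=\int\psi e^{-3\varphi/4}=\frac34\int(\varphi')^2e^{-3\varphi/4}$.
By \eqref{eq:Theta} and the inequality $\varphi(3x/4)\ls3\varphi(x)/4$,
$$ Q\ls\int e^{-3\varphi/4}+\frac Q3\ls\frac43Z+\frac Q3, $$
so $Q\ls2Z$.
For $0\ls\theta\ls1/(8\beta^2)$ we obtain
$$ \E e^{\theta\psi(Y_i)}\ls1+\theta\,\E\bigl[\psi(Y_i)e^{\theta\psi(Y_i)}\bigr]\ls1+\theta e^{3/16}\frac QZ\ls e^{3\theta}. $$
With $\lambda=d/(8\beta^2)$, independence gives $\E\exp(\lambda\sum_ia_i\psi(Y_i))\ls e^{3\lambda}$.
By Markov's inequality, the probability in question is at most $e^{-997\lambda}$.
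\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Metropolis construction}\label{sec:step}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix $\beta_1,\ldots,\beta_n\gr0$, and write $\varphi_i,\psi_i,g_i,I_i$ for the objects of Section~\ref{sec:law} with parameter $\beta_i$.
Let $\mu=\bigotimes_i\nu_{\beta_i}$.
Its density $f$ is proportional to $e^{-U}$, where $U(x)=\sum_i\varphi_i(x_i)$.
Fix also a set $A\subseteq\{1,\ldots,n\}$ of coordinates in which a correction is allowed, and put
$$ \delta:=\frac1{100},\qquad\kappa:=\frac1{10}. $$

\begin{theorem}\label{thm:step}
Let $u\in\R^n$ satisfy $\norm u_2\ls\delta$ and $\beta_i|u_i|\ls\delta$ for every $i$.
There is an admissible map $F$ such that
\begin{equation}\label{eq:displacement}
|F(x)_i-x_i-u_i|\ls3\beta_iu_i^2\,\1_{\{i\in A\}}\qquad(x\in\R^n,\ i\ls n),
\end{equation}
and such that $x$ is $F$-balanced whenever
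\begin{equation}\label{eq:uncorrected}
\sum_{i\notin A}u_i^2\psi_i(x_i)\ls\kappa.
\end{equation}
In particular, if $A=\{1,\ldots,n\}$, then every state is $F$-balanced.
\end{theorem}

We first define $F$.
Let $w$ be the vector field with $w_i(x)=u_i^2g_i(x_i)$ for $i\in A$ and $w_i=0$ for $i\notin A$.
It is bounded and $C^2$, so $-w$ generates a flow $(\Phi_s)_{s\in\R}$ of $C^2$ diffeomorphisms.
By Lemma~\ref{lem:stein},
\begin{equation}\label{eq:flow}
|\Phi_s(y)_i-y_i|\ls|s|\beta_iu_i^2\,\1_{\{i\in A\}}\ls|s|\delta|u_i|.
\end{equation}
Put
$$ M(x):=\kappa+\sum_{i\in A}u_i^2\psi_i(x_i),\qquad\bar\kappa:=\kappa+\sum_{i\in A}u_i^2I_i\in\Bigl[\kappa,\ \kappa+\frac43\delta^2\Bigr]. $$
Lemma~\ref{lem:stein} also gives $\langle\nabla U,w\rangle-\operatorname{div}w=M-\bar\kappa$.
Therefore, by Liouville's formula,
\begin{equation}\label{eq:liouville}
\ln\frac{f(\Phi_s(y))\det D\Phi_s(y)}{f(y)}=\int_0^sM(\Phi_r(y))\,dr-\bar\kappa s.
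\end{equation}
Now define
$$ \Delta(x):=U(x+u)-U(x),\qquad G(x,s):=\int_0^sM(\Phi_r(x+u))\,dr-\Delta(x). $$
The function $G$ is $C^1$ and $\partial_sG\gr\kappa$.
Thus $G(x,\cdot)$ has a unique zero $s^*(x)$, and $s^*$ is a $C^1$ function.
Let $\tau(x)$ be the point of $[-3,3]$ nearest to $s^*(x)$, and set
$$ F(x):=\Phi_{\tau(x)}(x+u). $$
Then \eqref{eq:displacement} follows from \eqref{eq:flow}.

We shall twice use the following estimate.
If $y=x+u$, then \eqref{eq:loglip} gives $|\partial_i\Delta(x)|\ls e^\delta|u_i|\psi_i(y_i)$, and hence
\begin{equation}\label{eq:cross}
|\langle\nabla\Delta(x),w(y)\rangle|\ls e^\delta\sum_{i\in A}\beta_i|u_i|^3\psi_i(y_i)\ls\delta e^\delta M(y).
\end{equation}

\begin{lemma}\label{lem:bijection}
The map $F$ is a continuous bijection of $\R^n$.
\end{lemma}

\begin{proof}
Continuity is clear.
Fix $z\in\R^n$ and put $x(s):=\Phi_{-s}(z)-u$.
The preimages of $z$ are exactly the points $x(s)$ for which $s\in[-3,3]$ and $s=\tau(x(s))$.
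Consider
$$ \Gamma(s):=G(x(s),s)=\int_{-s}^0M(\Phi_r(z))\,dr-\Delta(x(s)). $$
For $s\in[-3,3]$, the equality $s=\tau(x(s))$ holds precisely when $\Gamma(s)=0$, or $s=3$ and $\Gamma(3)<0$, or $s=-3$ and $\Gamma(-3)>0$.
By \eqref{eq:cross},
$$ \Gamma'(s)=M(\Phi_{-s}(z))-\langle\nabla\Delta(x(s)),w(\Phi_{-s}(z))\rangle>0. $$
Hence exactly one $s\in[-3,3]$ has this property.
\end{proof}

\begin{lemma}\label{lem:jacobian}
The map $F$ is admissible, and $J$ may be chosen so that, for every $x$,
\begin{equation}\label{eq:J}
\bigl|\ln J(x)-G(x,\tau(x))+\bar\kappa\tau(x)\bigr|\ls2\delta.
\end{equation}
\end{lemma}

\begin{proof}
Write $y=x+u$.
On the open set $\Omega:=\{|s^*|<3\}$ the map $F$ is $C^1$.
Since $w(\Phi_s(y))=D\Phi_s(y)w(y)$, on this set we have
$$ \det DF(x)=\eta(x)\det(D\Phi_s)(y)\big|_{s=\tau(x)},\qquad\eta(x):=1-\langle\nabla\tau(x),w(y)\rangle. $$
To compute $\eta$, differentiate the identity $G(x,\tau(x))=0$ along the curve $r\mapsto\Phi_r(y)-u$, whose velocity at $r=0$ is $-w(y)$.
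By the group property of the flow, the result is
$$ M(F(x))-M(y)+\langle\nabla\Delta(x),w(y)\rangle-M(F(x))\langle\nabla\tau(x),w(y)\rangle=0. $$
Consequently,
$$ \eta(x)=\frac{M(y)-\langle\nabla\Delta(x),w(y)\rangle}{M(F(x))}. $$
By \eqref{eq:flow} and \eqref{eq:loglip}, the ratio $M(y)/M(F(x))$ lies in $[e^{-3\delta^2},e^{3\delta^2}]$.
Together with \eqref{eq:cross}, this shows that $\eta>0$ and $|\ln\eta|\ls2\delta$ on $\Omega$.

On each of the sets $\{s^*\gr3\}$ and $\{s^*\ls-3\}$, the map $F$ agrees with a fixed diffeomorphism $\Phi_{\pm3}(\cdot+u)$.
Put $\eta=1$ on these two sets, and define on all of $\R^n$
$$ J(x):=\eta(x)\,\frac{f(F(x))}{f(x)}\,\det(D\Phi_s)(y)\big|_{s=\tau(x)}. $$
The images of the three sets partition $\R^n$, by Lemma~\ref{lem:bijection}.
A change of variables on each of them proves \eqref{eq:admissible}.
Finally, $\ln(f(y)/f(x))=-\Delta(x)$, so \eqref{eq:liouville} gives $\ln J(x)=G(x,\tau(x))-\bar\kappa\tau(x)+\ln\eta(x)$.
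\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
It remains to check the balance condition.
Let $x$ satisfy \eqref{eq:uncorrected}, and put $x':=F^{-1}(x)$.

If $\tau(x)\ls-1$, then $G(x,\tau(x))\gr0$.
By \eqref{eq:J}, $\ln J(x)\gr\kappa-2\delta>0$, so $p^+(x)=1/3$.
If $\tau(x')\gr1$, then $G(x',\tau(x'))\ls0$.
In this case $\ln J(x')\ls-\kappa+2\delta<0$, so $p^-(x)=1/3$.
In both cases $x$ is $F$-balanced.

Suppose now that $\tau(x)>-1$ and $\tau(x')<1$.
We shall show that $x,x'\in\Omega$.
Note that $\Phi_r(x'+u)=\Phi_{r-\tau(x')}(x)$.
For $|r|\ls3$, \eqref{eq:flow} therefore shows that the $i$th coordinates of $\Phi_r(x+u)$ and $\Phi_r(x'+u)$ are within $2|u_i|$ of $x_i$.
By \eqref{eq:loglip},
\begin{equation}\label{eq:Mstable}
e^{-2\delta}M(x)\ls M(\Phi_r(z+u))\ls e^{2\delta}M(x)\qquad(z\in\{x,x'\},\ |r|\ls3).
\end{equation}
Our assumptions mean that $G(x,-1)<0<G(x',1)$.
Thus
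\begin{equation}\label{eq:onesided}
\Delta(x)>-e^{2\delta}M(x),\qquad\Delta(x')<e^{2\delta}M(x).
\end{equation}
On the other hand,
$$ \Delta(x)-\Delta(x')=\sum_{i=1}^n\int_{x_i'}^{x_i}\int_0^{u_i}\psi_i(a+b)\,db\,da. $$
Since $|x_i-x_i'-u_i|\ls3\delta|u_i|$, every argument $a+b$ in the $i$th term is within $2|u_i|$ of $x_i$.
Using \eqref{eq:loglip} and then \eqref{eq:uncorrected}, we get
$$ |\Delta(x)-\Delta(x')|\ls(1+3\delta)e^{2\delta}\sum_{i=1}^nu_i^2\psi_i(x_i)\ls(1+3\delta)e^{2\delta}M(x). $$
Combined with \eqref{eq:onesided}, this gives
$$ \max\{|\Delta(x)|,|\Delta(x')|\}\ls(2+3\delta)e^{2\delta}M(x)<3e^{-2\delta}M(x). $$
By \eqref{eq:Mstable}, $G(z,-3)<0<G(z,3)$ for $z\in\{x,x'\}$.
So both points lie in $\Omega$ and satisfy $G(z,\tau(z))=0$.
Now \eqref{eq:J} gives $|\ln J(z)|\ls3\bar\kappa+2\delta<\ln2$.
Hence $p^+(x)\gr1/6$ and $p^-(x)\gr1/6$, and $x$ is $F$-balanced.
\end{proof}

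%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the upper bounds}\label{sec:upper}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We keep the notation of Section~\ref{sec:step}.

\begin{proposition}\label{prop:signing}
Let $v_1,v_2,\ldots\in B_2^n$ be fixed, and assume that $\beta_i|v_t(i)|\ls1$ for all $t$ and all $i\notin A$.
There are a randomized online signing, whose rule depends only on $(\beta_i)$ and $A$, and random vectors $X_{t,j}$ with law $\mu$, such that the following holds for every $k$.
On the event
\begin{equation}\label{eq:event}
\sum_{i\notin A}v_t(i)^2\psi_i(X_{t-1,j}(i))\ls1000\qquad(t\ls k,\ j\ls3),
\end{equation}
every coordinate satisfies
\begin{equation}\label{eq:signing}
|S_k(i)|\ls100\sum_{j=1}^3\bigl(|X_{k,j}(i)|+|X_{0,j}(i)|\bigr)+\beta_iR_k(i)\,\1_{\{i\in A\}}.
\end{equation}
\end{proposition}

\begin{proof}
Put $u_t(i)=\delta v_t(i)$ if $\beta_i|v_t(i)|\ls1$, and $u_t(i)=0$ otherwise.
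Apply Proposition~\ref{prop:triplet} with the maps given by Theorem~\ref{thm:step}.
Since $1000\delta^2=\kappa$, on the event \eqref{eq:event} all the states concerned are balanced.
Divide the resulting inequality by $\delta$.
A retained entry contributes at most $9\delta\beta_iv_t(i)^2\1_{\{i\in A\}}$ to the error term.
An omitted entry lies in a row of $A$ and changes $S_k(i)$ by $|v_t(i)|\ls\beta_iv_t(i)^2$.
This proves \eqref{eq:signing}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Take $n=m$ and $A=\{1,\ldots,m\}$, so that \eqref{eq:event} always holds.
Apply \eqref{eq:lawtail} to each of the six random variables in \eqref{eq:signing}.
\end{proof}

For Theorem~\ref{thm:main} we divide every row into pieces, according to the squared norm accumulated so far, and choose $\beta$ separately for each piece.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Note that $L>1$.
Put $b:=\ln(eL)$ and $d:=Lb^2$.
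For integers $l\gr0$ define
$$ r_l:=4^{-l}L,\qquad\gamma_l:=\sqrt{(l+1)r_l}. $$
Then $\gamma_{l+1}\ls\gamma_l/\sqrt2$.
Also $\gamma_l\ls2\omega_L(r_l)$, because $\ln(1+4^l)\gr(l+1)\ln2$.
Let $l_0$ be the least index with $\gamma_{l_0}\ls1$.

Replace row $i$ by copies indexed by $\{\mathrm s,\mathrm g,0,1,\ldots,l_0\}$.
The entry $v_t(i)$ is placed in exactly one copy, and the other copies receive zero.
If $v_t(i)^2\ls1/d$, it goes to the copy $\mathrm s$.
Otherwise it goes to
$$ \hbox{the copy }\mathrm g\ \hbox{ if }R_t^*(i)>L,\qquad\hbox{the copy }l<l_0\ \hbox{ if }r_{l+1}<R_t^*(i)\ls r_l,\qquad\hbox{the copy }l_0\ \hbox{ if }R_t^*(i)\ls r_{l_0}. $$
The new sequence is fixed, can be computed online, and has the same column norms.
The copy $l$ of any row has squared norm at most $r_l$.

Let $A$ consist of all copies other than those of type $\mathrm s$.
To each type we assign a parameter $\beta$ and a number $y$:
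$$ (\beta,y)=(b,6)\ \hbox{ for }\mathrm s,\qquad(\beta,y)=(0,6\sqrt L)\ \hbox{ for }\mathrm g,\qquad(\beta,y)=(\gamma_l/r_l,\,4\gamma_l)\ \hbox{ for }l. $$
Since $b/\sqrt d\ls1$, Proposition~\ref{prop:signing} applies to the new sequence.
By Lemma~\ref{lem:concentration}, the event \eqref{eq:event} with $k=T$ fails with probability at most $3Te^{-100L}\ls\varepsilon/2$.

Using $\cosh z-1\gr e^z/3$ for $z\gr4$, we find that $\Lambda_\beta(y)\gr18L$ for the types $\mathrm s$ and $\mathrm g$.
For the type $l$,
$$ \Lambda_\beta(y)=\frac{(\cosh(4l+4)-1)L}{4^l(l+1)}\gr18(l+1)L. $$
An original row with $\sum_t|v_t(i)|\ls1$ satisfies \eqref{eq:main} for every signing.
Any other row has $R_T(i)>1/T$, and $\sum_iR_T(i)\ls T$, so there are at most $T^2$ such rows.
For every copy of these rows, require that the corresponding coordinate of $X_{t,j}$ have absolute value at most $\pi+y$ for all $0\ls t\ls T$ and $j\ls3$.
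By \eqref{eq:lawtail}, this fails with probability at most
$$ 3T^2(T+1)\Bigl(2e^{-18L}+\sum_{l\gr0}e^{-18(l+1)L}\Bigr)\ls24T^3e^{-18L}\ls\frac\varepsilon2. $$

Assume that neither failure occurs.
Fix one of these rows and a time $k$, and write $R=R_k^*(i)$.
By \eqref{eq:signing}, the signed sum in the copy $l$ has absolute value at most $600(\pi+4\gamma_l)+\gamma_l$.
The copies $\mathrm s$ and $l_0$ therefore contribute at most $C$ to $|S_k(i)|$.
A copy $l<l_0$ contributes at most $C\gamma_l$, and it has been used by time $k$ only if $r_l<4R$.
In that case $\gamma_l\ls2\omega_L(4R)\ls4\omega_L(R)$.
Since the $\gamma_l$ decrease geometrically, these copies together contribute at most $C\omega_L(R)$.
Finally, the copy $\mathrm g$ contributes at most $C\sqrt L$, and it has been used only if $R>L$, in which case $\sqrt L\ls2\omega_L(R)$.
Adding the contributions proves \eqref{eq:main}.
\end{proof}

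%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lower bounds}\label{sec:lower}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

An oblivious adversary can imitate a short adaptive strategy by guessing the signs and trying many times.
This argument is used in~\cite{Ajtai,KRR}.
We give each attempt its own rows, so that repetition does not increase the row norms.

An \emph{adaptive strategy of length $n$} specifies vectors $a_t=a_t(\sigma_1,\ldots,\sigma_{t-1})$, $t\ls n$, for every $\sigma\in\{-1,1\}^n$.
It \emph{forces} $D$ if $\norm{\sum_t\sigma_ta_t}_\infty\gr D$ for every $\sigma$.
Put
$$ N:=\Bigl\lfloor\frac12\log_2T\Bigr\rfloor,\qquad q:=\Bigl\lfloor\frac T{3N}\Bigr\rfloor. $$

\begin{lemma}\label{lem:guess}
Let $T$ be sufficiently large, and suppose that an adaptive strategy of length $n\ls N$ forces $D$.
For every randomized online algorithm there is a fixed sequence, consisting of $q$ plays of the strategy on disjoint sets of rows, such that $\norm{S_{qn}}_\infty\gr D$ with probability at least $1-\exp(-T^{1/3})$.
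\end{lemma}

\begin{proof}
Generate the $q$ plays from independent uniform signs $\sigma_1,\ldots,\sigma_{qn}$.
The first $t$ vectors depend only on $\sigma_1,\ldots,\sigma_{t-1}$.
Conditionally on these signs and on the randomness of the algorithm, the event $\varepsilon_t=\sigma_t$ therefore has probability $1/2$.
Hence the probability that no play is guessed correctly throughout is $(1-2^{-n})^q\ls\exp(-q/\sqrt T)\ls\exp(-T^{1/3})$.
A correctly guessed play leaves a coordinate of absolute value at least $D$, and the other plays do not change it.
Averaging over $\sigma$ gives a fixed sequence.
\end{proof}

The next strategy iterates the planar orthogonality argument while discarding rows, in the spirit of Spencer's balancing games~\cite{Spencer77,Spencer86}.

\begin{lemma}\label{lem:strategy}
Let $s\gr1$ and $1\ls h\ls k$ be integers.
There is an adaptive strategy with vectors in $[-1,1]^{4^k}$, of length
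$$ n=s\sum_{l=1}^k4^{\max\{l-h,0\}}, $$
which forces $k\sqrt{s/2}$.
In every play, each row has at most $ks$ nonzero entries, and each column has at most $4^h$ nonzero entries and squared norm at most $4^h/2$.
\end{lemma}

\begin{proof}
There are $k$ phases, indexed by $l=k,k-1,\ldots,1$.
At the start of phase $l$ there are $4^l$ active rows.
Divide them into groups of size $4^{\min\{l,h\}}$, and divide each group into four equal parts.
For each group present $s$ columns supported on it, with values $\alpha,-\alpha,\alpha',-\alpha'$ on the four parts.
Here $(\alpha,\alpha')$ is a unit vector orthogonal to the signed sum of the pairs already used for this group in this phase.
After $s$ steps that signed sum has Euclidean norm $\sqrt s$.
Hence all rows in one of the four parts have increased by at least $\sqrt{s/2}$.
Keep this part active and discard the other three.
The row which survives all the phases has value at least $k\sqrt{s/2}$.
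The remaining assertions follow from the construction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The upper bounds follow from Theorem~\ref{thm:main} with $\varepsilon=1/2$.
In (i) the additive constant is absorbed because $\omega_{\ln T}(R)\gr1$.
In (ii) every row has norm one.
In (iii) we divide the matrix by $\sqrt d$, after which all rows and columns have norm at most one; the bound $d$ holds for every signing.
We turn to the lower bounds.

(i) Put $R':=\min\{R,N/2\}$, $h=k:=\lfloor\log_4(2N/R')\rfloor$ and $s:=\lfloor N/k\rfloor$.
For large $T$ we have $1\ls k\ls N$, and so $s\gr N/(2k)$.
Multiply the strategy of Lemma~\ref{lem:strategy} by $\sqrt{R'/N}$.
Its length is $ks\ls N$, its squared row norms are at most $R'$, and its squared column norms are at most $4^kR'/(2N)\ls1$.
It forces
$$ k\sqrt{\frac s2}\sqrt{\frac{R'}N}\gr\frac12\sqrt{kR'}\gr c\,\omega_{\ln T}(R). $$
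Apply Lemma~\ref{lem:guess} and append zero columns.

(iii) For $d\ls3$ a single coordinate vector suffices.
For $d\gr4$ put
$$ d':=\min\{d,\lfloor N/2\rfloor\},\quad k:=\min\{d',\lfloor\log_4(N/12)\rfloor\},\quad s:=\lfloor d'/k\rfloor,\quad h:=\min\{k,\lfloor\log_4d'\rfloor\}. $$
For large $T$ these are positive integers and $d'\gr d/4$.
In the strategy of Lemma~\ref{lem:strategy}, every row and column has at most $d$ nonzero entries.
If $h=k$, its length is $ks\ls N$.
If $h<k$, then $4^h>d'/4$, and its length is at most
$$ sh+\frac43s4^{k-h}\ls d'+\frac{16}3\,4^k\ls N. $$
It forces $\frac12\sqrt{kd'}\gr c\min\{d,\sqrt{d\ln\ln T}\}$, and we conclude as in (i).

(ii) Let $k:=\lfloor\log_2N\rfloor$ and consider a knockout tournament on $2^k$ rows.
A match between rows $i$ and $j$ is the column $(e_i-e_j)/(2\sqrt k)$, and the winner is the row whose value increases.
There are $n=2^k-1$ matches, and the champion finishes with value $\sqrt k/2$.
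In the resulting matrix $H$, the columns have $\ell_1$-norm $1/\sqrt k$ and the rows have $\ell_1$-norm at most $\sqrt k/2$.
Its squared operator norm is therefore at most $1/2$.

Let $P$ be the upper triangular matrix with positive diagonal such that $P^{\mathsf T}P=\mathrm{Id}-H^{\mathsf T}H$.
The first $t$ columns of $P$ depend only on the first $t$ columns of $H$.
Placing $P$ below $H$ thus gives an adaptive strategy which forces $\sqrt k/2$ and always presents orthonormal vectors, in dimension $2n+1\ls3N$.
Lemma~\ref{lem:guess} gives an orthonormal sequence in $\R^T$, which we complete to a basis by appending vectors.
Its prefix discrepancy is at least $\sqrt k/2\gr c\sqrt{\ln\ln T}$ with probability greater than $1/2$.
\end{proof}

The lower bounds in (i) and (iii) hold already for the terminal sum $S_T$.
In view of~\cite{GFL}, the gap between online and offline terminal discrepancy for matrices with rows and columns of norm at most one therefore has order exactly $\sqrt{\ln\ln T}$.

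%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An extension to online rounding}\label{sec:rounding}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Choosing a sign amounts to rounding the uniform distribution on $\{-v_t,v_t\}$.
We now let each arrival be an arbitrary finitely supported distribution.
For independent sampling, Bernstein's inequality bounds the error by a multiple of $\sqrt{R\ln(em)}+\ln(em)$.
The next theorem gives a bound of the same form with an iterated logarithm.

\begin{theorem}\label{thm:rounding}
Let $0<\varepsilon<1$, $L=\ln(3T/\varepsilon)$ and $b=\ln(eL)$.
Let $\rho_1,\ldots,\rho_T$ be fixed, finitely supported probability measures on $B_2^m$, revealed sequentially, and assume that
$$ \sum_{t=1}^T\int a(i)^2\,d\rho_t(a)\ls R\qquad(i\ls m). $$
There is a randomized online choice of points $a_t$ in the support of $\rho_t$ such that, with probability at least $1-\varepsilon$,
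$$ \max_{k\ls T}\norm{\sum_{t=1}^k\Bigl(a_t-\int a\,d\rho_t(a)\Bigr)}_\infty\ls C\bigl(\sqrt{Rb}+b\bigr). $$
\end{theorem}

\begin{proof}
We round one binary digit at a time, as in Lov\'asz, Spencer and Vesztergombi~\cite{LSV}, and balance the squares of the coordinates as well.
For $a\in B_2^m$ put $\widehat a:=(a(1),\ldots,a(m),a(1)^2,\ldots,a(m)^2)$, so that $\norm{\widehat a}_2\ls\sqrt2$.
First replace the weights of each $\rho_t$ by dyadic probability weights at $\ell_1$-distance at most $1/T$.
This changes every coordinate of $\sum_{t\ls k}\int\widehat a\,d\rho_t$ by at most one.

We define measures $\rho_t^{(j)}$ with weights in $2^{-j}\mathbb Z$.
For all sufficiently large $j$, $\rho_t^{(j)}$ is the dyadic approximation of $\rho_t$.
For $j\gr1$, the number of atoms of $\rho_t^{(j)}$ whose weight is an odd multiple of $2^{-j}$ is even.
Pair these atoms by a fixed rule.
For each pair $(a,a')$, give the vector $(\widehat a-\widehat{a'})/3$ to an algorithm $\mathcal A_j$.
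Move mass $2^{-j}$ from $a'$ to $a$ if the sign is $1$, and from $a$ to $a'$ otherwise.
This defines $\rho_t^{(j-1)}$.
The measure $\rho_t^{(0)}$ is a point mass, and we take $a_t$ to be its atom.

The $\mathcal A_j$ are independent copies of the algorithm of Theorem~\ref{thm:main}, with horizon $2^jT$ and failure probability $2^{-j}\varepsilon$.
The input of $\mathcal A_j$ has at most $2^jT$ vectors and is fixed once the randomness of the $\mathcal A_{j'}$, $j'>j$, is given.
Hence all the algorithms succeed with probability at least $1-\varepsilon$.
Their parameters $L_j=L+2j\ln2$ satisfy $\ln(eL_j)\ls3jb$, so $1+\omega_{L_j}(r)\ls C\sqrt{(1+r)jb}$ for all $r\gr0$.

Put $V:=\max_{j,i}\sum_t\int a(i)^2\,d\rho_t^{(j)}$, which is at most $T$.
Every atom paired at level $j$ has weight at least $2^{-j}$.
Since $|a(i)|\ls1$, all squared row norms of the input of $\mathcal A_j$ are therefore at most $2^jV$.
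On the event of success, for every $k$,
\begin{equation}\label{eq:digits}
\sum_{j\gr1}\norm{\sum_{t=1}^k\int\widehat a\,d\bigl(\rho_t^{(j-1)}-\rho_t^{(j)}\bigr)}_\infty\ls C\sum_{j\gr1}2^{-j}\sqrt{(1+2^jV)jb}\ls C\sqrt{(1+V)b}.
\end{equation}
The last $m$ coordinates give $V\ls R+1+C\sqrt{(1+V)b}$, and hence $1+V\ls C(R+b)$.
Substituting this in \eqref{eq:digits} and taking the first $m$ coordinates proves the theorem.
\end{proof}

\bigskip

\noindent{\bf Keywords:} discrepancy theory, online vector balancing, Koml\'os problem, Beck--Fiala problem, Metropolis walk, Fisher information.

\smallskip

\noindent{\bf 2020 Mathematics Subject Classification:} Primary 11K38; Secondary 60J05, 68W20, 68W27.

\end{document}
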